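\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\AS{{\mathcal A}}\def\CC{{\mathcal C}}\def\KK{{\mathcal K}}
\def\PP{{\mathcal P}}\def\QQ{{\mathcal Q}}\def\UU{{\mathcal U}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}
\def\cont{{\mathfrak c}}\def\eps{\varepsilon}\def\dist{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Limits of decorated graphs without compactness or countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy represented limits of graphs decorated by a compact
metrizable space $\KK$ as measure-valued functions on $[0,1]^2$. We
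extend their theorem to every compact Hausdorff space, and to every
Tychonoff space provided the limiting distribution of a single edge is
Radon. The unit interval has to be replaced by a cube $[0,1]^\kappa$.
We determine the least $\kappa$ for each sequence from its $4$-cycle
densities; continuum many coordinates always suffice and are sometimes
needed. We also characterize the spaces for which the theorem remains
true on $[0,1]$. Among separable metric spaces these are the universally
measurable ones, and among compact groups the metrizable ones. Whether
``second-countable'' can be weakened to ``first-countable'' in the
original theorem is independent of ZFC.
\end{abstract}

\section{Introduction}

A central fact about dense graphs is that the limiting subgraph
densities of a convergent sequence are the densities of a single
function on the unit square. Lov\'asz and Szegedy
\cite[Theorems 2.5 and 2.6]{LS} proved this for graphs whose edges carry
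labels from a compact second-countable Hausdorff space $\KK$. The values
of the limit function are then probability measures on $\KK$.

Their theorem has been extended to duals of separable Banach spaces by
Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KLS}, and to Polish
spaces by Abraham, Delmas and Weibel \cite{ADW}. Both extensions rely on
a countable supply of test functions. This is not available for
uncountably many graphs on a common node set, for edge weights followed
pointwise in continuous time, or for a general compact group.

Our goal is to find the exact range of the theorem. We construct limit
objects with no countability assumption, find the smallest cube on which
a given limit can be defined, and determine the spaces for which the
unit interval is always enough.

Two other lines of work are close to ours. Towsner \cite{Tow}, following
Alam \cite{Alam}, proved an Aldous--Hoover theorem for exchangeable
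arrays whose entries have a Radon distribution. The mere existence of a
limit on \emph{some} probability space is akin to his theorem, which uses
Loeb spaces; the main issue here is which probability spaces can be
used. Otsuka \cite{Ots} studied the analogous classification problem for
Bochner measurable graphons with values in a Banach space, and solved it
for bounded sequences. He too obtains necessary conditions by encoding a
one-variable object in a graph sequence, and he uses $4$-cycles for a
separable reduction.

\section{Overview of results}

\subsection{Decorated graphs and graphons}

Throughout, $\KK$ is a nonempty Tychonoff (completely regular Hausdorff)
space, and ``compact'' includes ``Hausdorff''. Let $\CC$ be the space of
bounded continuous real functions on $\KK$. Let $\PP(\KK)$ be the set of
Radon probability measures on $\KK$, with the topology generated by the
maps $\nu\mapsto\nu(f)=\int f\,d\nu$ $(f\in\CC)$.

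A {\it state} is a positive linear functional $\mu$ on $\CC$ with
$\mu(1)=1$. Equivalently, it is an element of $\PP(\beta\KK)$, where
$\beta\KK$ is the \v Cech--Stone compactification. We identify
$\PP(\KK)$ with the subspace of states concentrated on a $\sigma$-compact
subset of $\KK$, and call these states {\it Radon}. On a compact space
every state is Radon.

The {\it density character} of a seminorm on $\CC$ is the least infinite
cardinal $\kappa$ such that some set of at most $\kappa$ functions is
dense for it. The {\it type} of a state $\mu$ is the density character
of $f\mapsto\mu(f^2)^{1/2}$. For a Radon measure this is the Maharam
type, rounded up to $\aleph_0$; it is countable exactly when $L^2(\mu)$
is separable.

\begin{definition}
Let $\Omega$ be a probability space; its powers carry the completed
product measures. A {\it $\KK$-graphon on $\Omega$} is a symmetric map
$W:\Omega^2\to\PP(\KK)$ such that $W_f(x,y)=W(x,y)(f)$ is measurable for
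all $f\in\CC$. It is {\it regular} if the preimage of every Borel subset
of $\PP(\KK)$ is measurable, and the Borel measure
$B\mapsto\int W(x,y)(B)\,dx\,dy$ is Radon.
\end{definition}

The last integral makes sense because $\nu\mapsto\nu(B)$ is lower
semicontinuous for open $B$, and hence Borel for Borel $B$. If $\KK$ is
compact metrizable, then every $\KK$-graphon on $[0,1]$ is regular and
agrees almost everywhere with a Borel map, so we recover the notion of
\cite{LS}.

A {\it $\KK$-decorated graph} is a symmetric map $G:[n]^2\to\KK$. We
regard it as a graphon on the uniform space $[n]$ whose values are point
masses $\delta_{G(i,j)}$. A {\it $\CC$-decorated graph} $F$ on $[k]$
assigns a function $F_{ij}=F_{ji}\in\CC$ to each pair of distinct nodes.
Its density is
\[
t(F,W)=\int_{\Omega^k}\prod_{i<j}W_{F_{ij}}(x_i,x_j)\,dx .
\]
The {\it edge distribution} of $W$ is the state $\mu_W(f)=\int W_f$.

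\subsection{Convergence}

A sequence or net $(W_n)$ of $\KK$-graphons, each on its own probability
space, is {\it convergent} if $t(F,W_n)$ converges for every
$\CC$-decorated $F$. By multilinearity it is enough to test decorations
from a set whose span is uniformly dense in $\CC$. The state
$\lim\mu_{W_n}$ is the {\it edge limit}. A graphon $W$ is a {\it limit}
of $(W_n)$ if $t(F,W_n)\to t(F,W)$ for all $F$.

Let $\mathbb G(G,k)\in\KK^{\binom k2}$ be the list of decorations seen on
$k$ distinct random nodes of $G$. A graph sequence with
$|V(G_n)|\to\infty$ is {\it sampling convergent} if
$E\,\Phi(\mathbb G(G_n,k))$ converges for all $k$ and all bounded
continuous $\Phi$.

\begin{theorem}\label{equiv}
Let $(G_n)$ be a sequence of $\KK$-decorated graphs with
$|V(G_n)|\to\infty$ whose edge distributions tend to a Radon state $\mu$.

{\rm(a)} The sequence is convergent if and only if it is sampling
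convergent.

{\rm(b)} If $\mu$ has countable type, then some subsequence is
convergent.
\end{theorem}

\subsection{Limit objects}

Let $C_r^f$ be the $r$-cycle with its edges decorated by $f$ and all
other pairs by $1$.

\begin{definition}
The {\it dimension} of a convergent sequence or net $(W_n)$ is the
density character of the seminorm
\[
N(f)=\lim_n t(C_4^f,W_n)^{1/4}.
\]
\end{definition}

Our main theorem follows. We give $[0,1]^\kappa$ the product measure,
and write $\cont=2^{\aleph_0}$.

\begin{theorem}\label{main}
Let $(W_n)$ be a convergent sequence or net of $\KK$-graphons, of
dimension $d$. Suppose that its edge limit $\mu$ is Radon, which is
automatic if $\KK$ is compact. For an infinite cardinal $\kappa$ the
following are equivalent:

{\rm(i)} $(W_n)$ has a regular limit on $[0,1]^\kappa$;

{\rm(ii)} $(W_n)$ has a limit on $[0,1]^\kappa$;

{\rm(iii)} $\kappa\ge d$.

\noindent Moreover, $d$ is at most the type of $\mu$. For a sequence of
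finite graphs or of graphons on $[0,1]$, and for a subnet of such a
sequence, we have $d\le\cont$.
\end{theorem}

There are measure preserving maps in both directions between $[0,1]$ and
$[0,1]^{\aleph_0}$, so the limit lives on $[0,1]$ exactly when
$d=\aleph_0$. This always holds for compact metrizable $\KK$, and gives
the theorems of \cite{LS}. Example \ref{groups} shows that every $d$ with
$\aleph_0\le d\le\cont$ occurs for graph sequences.

One can keep the unit interval as the set of nodes at the price of
enlarging its measure.

\begin{corollary}\label{extension}
There is an extension $\lambda^*$ of Lebesgue measure on $[0,1]$ such
that, for every compact space $\KK$, every convergent sequence of
$\KK$-decorated graphs has a regular limit on $([0,1],\lambda^*)$.
\end{corollary}

The Radon hypothesis in Theorem \ref{main} cannot be omitted, even if we
assume sampling convergence and allow any domain.

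\begin{theorem}\label{nolimit}
There are a separable metric space $\KK$ and a sampling convergent
sequence of $\KK$-decorated graphs that has no limit on any probability
space.
\end{theorem}

\subsection{Limits on the unit interval}

We say that $\KK$ has the {\it limit property} if every convergent
sequence of $\KK$-decorated graphs has a regular limit on $[0,1]$ with
Lebesgue measure. A state is {\it attainable} if it is the limit of a
sequence of finitely supported probability measures on $\KK$.

\begin{theorem}\label{char}
{\rm(a)} $\KK$ has the limit property if and only if every attainable
state is Radon and has countable type.

{\rm(b)} If $\KK$ is compact or metrizable and lacks the limit property,
then some sampling convergent graph sequence has no limit on $[0,1]$,
regular or not.

{\rm(c)} Let $\KK$ be compact. The set of $\KK$-graphons on $[0,1]$ is
compact in the (non-Hausdorff) topology generated by the densities if
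and only if every Radon probability measure on $\KK$ has countable type.
\end{theorem}

For spaces that are neither compact nor metrizable we do not decide
whether regularity can be dropped from (a). For the most natural
relaxations of the hypotheses of \cite{LS}, the criterion gives the
following answers. Recall that a separable metrizable space is {\it
universally measurable} if all its Borel probability measures are Radon.

\begin{theorem}\label{classes}
{\rm(a)} A metrizable space has the limit property if and only if all
its closed separable subspaces are universally measurable.

{\rm(b)} A compact group has the limit property if and only if it is
metrizable.

{\rm(c)} All first-countable compact spaces have the limit property if
and only if $\{0,1\}^{\omega_1}$, with the usual product measure, is not
a union of $\aleph_1$ null sets. The same holds for the class of
separable first-countable compact spaces.
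\end{theorem}

The condition in (c) holds under Martin's Axiom with $\cont>\aleph_1$,
and fails under the Continuum Hypothesis. So the Lov\'asz--Szegedy
theorem for first-countable compact spaces is independent of ZFC.

\subsection{Examples}

\begin{example}[Compact groups]\label{groups}
Let $\T=\R/\Z$, let $A\subseteq(0,\frac12)$ be infinite, and let
$\KK=\T^A$, a separable compact group. Put
\[
G_n(i,j)=\bigl(\theta(i+j)\bigr)_{\theta\in A}\qquad(i,j\in[n]).
\]
If $F$ is decorated by characters, then $t(F,G_n)$ is a product of
averages $\frac1n\sum_{j\le n}e(\alpha j)$, where
$e(x)=\exp(2\pi\sqrt{-1}x)$. Hence $(G_n)$ is convergent. For
$f_\theta(z)=\cos2\pi z_\theta$ and $\theta\ne\theta'$ we have
\[
\frac1{n^2}\sum_{i,j}(f_\theta-f_{\theta'})(G_n(i,j))\,
e(-\theta i)\,e(-\theta j)\to\frac12 ,
\]
so $N(f_\theta-f_{\theta'})\ge\frac12$ by \eqref{norms} below. As $\CC$
has a uniformly dense subset of size $|A|$, the dimension is exactly
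$|A|$.
\end{example}

\begin{example}[Weights growing in time]
Let $\KK$ consist of the nondecreasing functions $z:[0,1]\to[0,1]$, with
pointwise convergence. This space is compact and not metrizable. A
$\KK$-decorated graph is a graph whose weights increase with time, and
convergence means joint convergence at every finite set of times.

For $\mu\in\PP(\KK)$ put $m(t)=\int z(t)\,d\mu$. Then
$\int(z(t)-z(s))^2\,d\mu\le|m(t)-m(s)|$, so countably many coordinates
approximate all the others in $L^2(\mu)$. Polynomials in these are dense
in $L^2(\mu)$. Thus $\KK$ has the limit property.
\end{example}

\begin{example}[Other compact spaces]
All Radon measures have countable type on compact ordered spaces and
compact scattered spaces \cite{DK}. The same holds on Rosenthal compacta,
by a theorem of Bourgain and Todor\v cevi\'c (see \cite{PS}). For these
spaces every convergent sequence of graphons has a regular limit on
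$[0,1]$.
\end{example}

\begin{example}[Unbounded decorations]
Let $B$ be a real Banach space. Regard its elements as functions on
$B^*$, and use them to decorate the edges of simple test graphs, with $1$
on the non-edges. This is the setting of \cite{KLS}, where $B$ is
separable. For graph sequences we can remove that assumption.
\end{example}

\begin{corollary}\label{banach}
Let $B$ be any real Banach space, and let $(G_n)$ be a sequence of
$B^*$-decorated graphs with $\sup_n\int\|z\|^p\,d\mu_{G_n}(z)<\infty$ for
all $1\le p<\infty$. Suppose that $t(F,G_n)$ converges for every
$B$-decorated simple graph $F$. Then for $\Omega=[0,1]^\cont$ there is a
symmetric weak-$*$ measurable $Z:\Omega^2\to B^*$, with $\|Z\|$ dominated
by a function in $\bigcap_{p<\infty}L^p$, such that for all these $F$,
\[
t(F,G_n)\to\int\prod_{ij\in E(F)}\langle F_{ij},Z(x_i,x_j)\rangle\,dx .
\]
If all Radon measures on the weak-$*$ unit ball of $B^*$ have countable
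type, then one can take $\Omega=[0,1]$.
\end{corollary}

\section{Tools and proofs}

\subsection{Weak regularity partitions}

We begin with standard facts, valid on every probability space (see
\cite{Jan,LS2}). A {\it kernel} is a bounded symmetric measurable
function $u$ on $\Omega^2$. Its rectangle norm
$\|u\|_\square=\sup_{S,T}|\int_{S\times T}u|$ vanishes only if $u=0$
almost everywhere. For any sub-$\sigma$-algebra $\AS$, conditional
expectation with respect to $\AS\otimes\AS$ does not increase this norm.
When $\AS$ comes from a finite partition $\QQ$, we denote the conditional
expectation by $u_\QQ$.

The integral operator $T_u$ is self-adjoint and Hilbert--Schmidt. If
$\lambda_i$ are its eigenvalues, then the density of the $r$-cycle in $u$
is $\sum\lambda_i^r$ for $r\ge3$, and
\begin{equation}\label{norms}
\|u\|_\square\le\|T_u\|\le\Bigl(\sum\lambda_i^4\Bigr)^{1/4}
\le\Bigl(\sum\lambda_i^2\Bigr)^{1/2}=\|u\|_2 .
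\end{equation}
The third quantity is the Schatten $4$-norm, which shows that $N$ is a
seminorm. For kernels bounded by $1$ in absolute value we have the
counting inequality
\begin{equation}\label{count}
\Bigl|\int\prod_{i<j}u_{ij}(x_i,x_j)\,dx-\int\prod_{i<j}v_{ij}(x_i,x_j)\,dx\Bigr|
\le4\sum_{i<j}\|u_{ij}-v_{ij}\|_\square .
\end{equation}
We use the regularity lemma of Frieze and Kannan \cite{FK,LS2} in the
following form.

\begin{lemma}\label{weak}
For every $m\ge1$ there is an integer $q_m$ with the following property.
For every kernel $u$ with $|u|\le1$, there is a partition of $\Omega$
into $q_m$ measurable, possibly empty, classes such that
$\|u-u_\QQ\|_\square\le1/m$ for every finite refinement $\QQ$ of it.
\end{lemma}

Indeed, the usual statement gives a stepfunction $v$ with a bounded
number of steps and $\|u-v\|_\square\le1/(2m)$. For a refinement $\QQ$ of
its steps, $u-u_\QQ=(u-v)-(u-v)_\QQ$.

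\begin{lemma}\label{variance}
If the $\KK$-graphons $U$ and $W$ have the same densities, then
$\int U_f^2=\int W_f^2$ for every $f\in\CC$. If moreover $f$ has variance
zero under almost every $U(x,y)$, then it has variance zero under almost
every $W(x,y)$.
\end{lemma}

\begin{proof}
The sums $\sum\lambda_i^{2r}=t(C_{2r}^f,W)$, $r\ge2$, determine the
nonzero numbers $\lambda_i^2$ with their multiplicities. Hence they
determine $\int W_f^2$. For the second claim, the nonnegative functions
$U_{f^2}-U_f^2$ and $W_{f^2}-W_f^2$ have equal integrals.
\end{proof}

\subsection{Equivalence of convergence}

\begin{proof}[Proof of Theorem \ref{equiv}]
(a) Put $m=\binom k2$. Sampling $k$ nodes with and without replacement
differ by $O(k^2/|V(G_n)|)$ in total variation. So $(G_n)$ is convergent
exactly when, for each $k$, $E\,\Psi(\mathbb G(G_n,k))$ converges for all
$\Psi$ in the uniformly closed algebra $\mathcal R$ generated by the
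products $\prod_{e=1}^mf_e(z_e)$, $f_e\in\CC$. In particular, sampling
convergence implies convergence, with no assumption on $\mu$.

Conversely, let $\Phi$ be continuous on $\KK^m$ with $|\Phi|\le1$, and
let $\eps>0$. Choose a compact $L\subseteq\KK$ with $\mu(L)>1-\eps$. By
the Stone--Weierstrass Theorem and truncation, there is a
$\Psi\in\mathcal R$ with $|\Psi|\le1$ everywhere and $|\Phi-\Psi|<\eps$
on $L^m$. By compactness the last inequality holds on $O^m$ for some open
$O\supseteq L$. Take $g\in\CC$ with $0\le g\le1$ that is $0$ on $L$ and
$1$ outside $O$. Then $|\Phi-\Psi|\le\eps+2\sum_eg(z_e)$ everywhere, and
so
\[
\limsup_nE\,|\Phi-\Psi|(\mathbb G(G_n,k))\le\eps+2m\mu(g)\le(2m+1)\eps .
\]
Therefore the sequence $E\,\Phi(\mathbb G(G_n,k))$ is Cauchy.

(b) Let $D$ be a countable subset of the unit ball of $\CC$ that is dense
in this ball for the $L^2(\mu)$-seminorm. Pass to a subsequence along
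which all $D$-decorated densities converge. If $F$ and $F'$ are decorated
from the unit ball, then telescoping gives
\[
\limsup_n|t(F,G_n)-t(F',G_n)|\le\sum_{i<j}\mu(|F_{ij}-F'_{ij}|).
\]
A $D$-decorated $F'$ makes the right side as small as we like. So
$t(F,G_n)$ is Cauchy along the subsequence.
\end{proof}

\subsection{Moment families}

A {\it moment family} on $\Omega$ is a linear map $f\mapsto w_f$ from
$\CC$ to kernels modulo null functions, such that $w_1=1$, and $w_f\ge0$
whenever $f\ge0$. Its densities $t(F,w)$ and its edge distribution are
defined by the same formulas as for graphons. The next two lemmas move a
moment family to a cube and turn it into a graphon.

\begin{lemma}\label{reduce}
Let $w$ be a moment family for which the seminorm
$N(f)=t(C_4^f,w)^{1/4}$ has density character at most $\kappa$. Then some
moment family on $[0,1]^\kappa$ has the same densities as $w$.
\end{lemma}

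\begin{proof}
Let $D\subseteq\CC$ be $N$-dense with $|D|\le\kappa$. Up to a null set,
each kernel is measurable with respect to the $\sigma$-algebra generated
by countably many rectangles. So there are measurable sets
$A_\xi\subseteq\Omega$ $(\xi<\kappa)$, generating a $\sigma$-algebra
$\AS$, such that $w_g$ has an $\AS\otimes\AS$-measurable version for
every $g\in D$. Let $E$ be the conditional expectation with respect to
$\AS\otimes\AS$. For $f\in\CC$ and $g\in D$, \eqref{norms} gives
\[
\|w_f-Ew_f\|_\square=\|w_{f-g}-Ew_{f-g}\|_\square\le2N(f-g).
\]
Hence $w_f=Ew_f$ for all $f\in\CC$.

Define $\chi:\Omega\to\{0,1\}^\kappa$ by $\chi=(1_{A_\xi})_{\xi<\kappa}$.
We can write $w_f=v_f\circ(\chi\times\chi)$, with $v_f$ measurable for
the product $\sigma$-algebra. By Maharam's Theorem \cite[\S332]{Fre}, a
probability algebra with at most $\kappa$ generators has a measure
preserving embedding into the measure algebra of $[0,1]^\kappa$. Let
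$B_\xi\subseteq[0,1]^\kappa$ represent the image of $A_\xi$. Then
$\psi=(1_{B_\xi})_{\xi<\kappa}$ has the same distribution as $\chi$. It
follows that $f\mapsto v_f\circ(\psi\times\psi)$ is a moment family with
the same densities as $w$.
\end{proof}

Linearity of a moment family involves uncountably many exceptional null
sets. We remove them with a lifting, following the classical approach to
disintegration \cite{IT}.

\begin{lemma}\label{lift}
If the edge distribution $\mu$ of a moment family $w$ on $\Omega$ is
Radon, then there is a regular $\KK$-graphon $W$ on $\Omega$ such that,
for every $f\in\CC$, $W_f=w_f$ almost everywhere.
\end{lemma}

\begin{proof}
The Lifting Theorem \cite[\S341]{Fre} says that on a complete probability
space one can select a bounded representative $\rho(u)$ of each
$u\in L^\infty$ so that $\rho$ is linear and multiplicative and
$\rho(1)=1$. Such a $\rho$ is monotone, and $\sup|\rho(u)|\le\|u\|_\infty$.
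Apply this to the quotient of $\Omega^2$ that identifies $(x,y)$ with
$(y,x)$. We obtain a lifting of kernels whose values are symmetric
everywhere. Call a kernel {\it fixed} if $\rho(u)=u$. The fixed kernels
form a uniformly closed algebra, and they have the following property.

\smallskip
$(*)$ {\it The pointwise supremum of a uniformly bounded family $(u_i)$
of fixed kernels is measurable, and agrees almost everywhere with the
supremum of a countable subfamily. The same holds for infima.}
\smallskip

To see this, take a countable subfamily whose supremum $h$ has maximal
integral. Then $u_i\le h$ almost everywhere for each $i$. Hence
$h\le\sup_iu_i\le\rho(h)$ everywhere, and $(*)$ follows.

For each $(x,y)$, the map $f\mapsto\rho(w_f)(x,y)$ is a state
$V(x,y)\in\PP(\beta\KK)$. If $g$ is a continuous function on the compact
space $\PP(\beta\KK)$, then $g\circ V$ is fixed. Indeed, this holds for
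the functions $\nu\mapsto\nu(f)$, and these generate a dense algebra. The
indicator of an open set is a supremum of continuous $[0,1]$-valued
functions. So by $(*)$, preimages of Borel sets under $V$ are measurable.

Let $L\subseteq\KK$ be compact. Then
\[
V(x,y)(L)=\inf\{\rho(w_f)(x,y):\ f\in\CC,\ 1_L\le f\le1\}.
\]
Apply $(*)$, and replace the resulting countably many functions $f$ by
their successive minima. We get functions $f_j\ge1_L$ such that
$\rho(w_{f_j})$ decreases to $V(\cdot,\cdot)(L)$ almost everywhere. Thus
\begin{equation}\label{inner}
\int V(x,y)(L)\,dx\,dy=\lim_j\mu(f_j)\ge\mu(L).
\end{equation}
Choose compact sets $L_r\subseteq\KK$ with $\mu(L_r)\to1$. By
\eqref{inner}, $V(x,y)$ is concentrated on $\bigcup_rL_r$ outside a
symmetric null set. Let $W$ be a fixed point mass on this null set, and
let $W=V$ elsewhere.

Then $W$ maps into $\PP(\KK)$, and preimages of Borel sets are
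measurable. By \eqref{inner}, the average of the measures $W(x,y)$
dominates $\mu$ on compact sets, and hence on all Borel sets. Both are
probability measures, so they are equal. Thus $W$ is regular.
\end{proof}

\subsection{Simultaneous convergence}

The construction in \cite{LS} refines weak regularity partitions along a
list of the test functions. With no such list available, we record all
the partitions at once as coordinates in a product space.

\begin{lemma}\label{simul}
For every convergent net $(W_n)$ of $\KK$-graphons there is a moment
family $w$ such that $t(F,W_n)\to t(F,w)$ for all $F$.
\end{lemma}

\begin{proof}
Let $W_n$ be defined on $(\Omega_n,\pi_n)$, and let $\UU$ be an
ultrafilter on the index set containing all its tails. Let $J$ be the set
of pairs $(f,m)$ with $f\in\CC$, $|f|\le1$ and $m\ge1$. Put
$X=\prod_{(f,m)\in J}[q_m]$. Define $c_n:\Omega_n\to X$ by letting the
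$(f,m)$-coordinate of $c_n(x)$ be the number of the class containing $x$
in the partition that Lemma \ref{weak} gives for $(W_n)_f$ and $m$.

For clopen $A\subseteq X$ put $\pi(A)=\lim_\UU\pi_n(c_n^{-1}A)$. This is
finitely additive, so by compactness it extends to a probability measure
on the product $\sigma$-algebra. For clopen $R\subseteq X^2$ and
$f\in\CC$ put
\[
\tau_f(R)=\lim_\UU\int_{(c_n\times c_n)^{-1}R}(W_n)_f .
\]
Since $R$ is a finite disjoint union of clopen rectangles,
$|\tau_f(R)|\le\|f\|_\infty(\pi\times\pi)(R)$. Indicators of clopen sets
span a dense subspace of $L^1(\pi\times\pi)$. So there is a unique
$w_f\in L^\infty(\pi\times\pi)$ with $\int_Rw_f=\tau_f(R)$ for all clopen
$R$. Linearity, symmetry, positivity and $w_1=1$ pass from $\tau$ to $w$,
so $w$ is a moment family on $(X,\pi)$.

Fix $F$ on $[k]$, where we may assume $|F_{ij}|\le1$, and fix $m$. For a
finite $S\subseteq J$, let $\QQ$ be the partition of $X$ according to the
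coordinates in $S$. Choose $S$ to contain all the pairs $(F_{ij},m)$, and
so large that $\|w_{F_{ij}}-(w_{F_{ij}})_\QQ\|_1\le1/m$ for all $i<j$.
Let $\QQ_n=c_n^{-1}\QQ$. Write $w_\QQ$ and $(W_n)_{\QQ_n}$ for the moment
families obtained by averaging. Lemma \ref{weak} and \eqref{count} give
\[
|t(F,w)-t(F,w_\QQ)|\le\frac{2k^2}m,\qquad
|t(F,W_n)-t(F,(W_n)_{\QQ_n})|\le\frac{2k^2}m .
\]

The density $t(F,(W_n)_{\QQ_n})$ is a finite sum over $k$-tuples of
classes of $\QQ$. A term involving a $\pi$-null class tends to $0$ along
$\UU$. In every other term, the measures of the classes and the averages
over pairs of classes tend to those for $w$. So
$\lim_\UU t(F,(W_n)_{\QQ_n})=t(F,w_\QQ)$. Hence
$|\lim_nt(F,W_n)-t(F,w)|\le4k^2/m$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{simul}, \ref{reduce} and \ref{lift}, applied in this order,
show that (iii) implies (i). Clearly (i) implies (ii).

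Suppose that $W$ is a limit on $\Omega=[0,1]^\kappa$. The metric space
$L^2(\Omega^2)$ has a dense subset of size at most $\kappa$, and
therefore so does its subset $\{W_f:f\in\CC\}$. By \eqref{norms},
$N(f-g)\le\|W_f-W_g\|_2$. This proves (iii). Note that this step does not
use the Radon hypothesis.

Since $(W_n)_f^2\le(W_n)_{f^2}$, inequality \eqref{norms} also gives
$N(f)\le\mu(f^2)^{1/2}$. So $d$ is at most the type of $\mu$. Finally,
$N(f-g)=0$ if $(W_n)_f=(W_n)_g$ almost everywhere for all $n$. For
countably many finite graphs or graphons on $[0,1]$, this equivalence
relation on $\CC$ has at most $\cont^{\aleph_0}=\cont$ classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extension}]
We use a map with thick image, as Kodaira and Kakutani do in \cite{KK}.
List the sets of positive measure in the product $\sigma$-algebra of
$[0,1]^\cont$ as $Z_\xi$ $(\xi<\cont)$. By Fubini's Theorem, the first
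coordinate takes $\cont$ values on each of them. So we can recursively
pick points $z_\xi\in Z_\xi$ with distinct first coordinates.

Choose $\psi:[0,1]\to[0,1]^\cont$ such that $\psi(t)$ has first
coordinate $t$ and every $z_\xi$ is in the range. The range meets every
set of positive measure, so we can define $\lambda^*(\psi^{-1}Z)$ to be
the measure of $Z$. The completion of $\lambda^*$ extends Lebesgue
measure, and $\psi$ is measure preserving. If $W$ is a regular limit on
$[0,1]^\cont$, then $W\circ(\psi\times\psi)$ is a regular limit on
$([0,1],\lambda^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{banach}]
Let $\KK$ be $B^*$ with the weak-$*$ topology. By Tychonoff's Theorem,
some subnet of $(G_n)$ is convergent in our sense; let $\mu$ be its edge
limit. The ball $L_r$ of radius $r$ is compact. Hence, for every $p$,
$\mu(L_r)\ge\limsup\mu_{G_n}(L_r)\ge1-O_p(r^{-p})$. So $\mu$ is Radon,
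and all moments of the norm are finite.

Theorem \ref{main} gives a regular limit $W$ of the subnet on the
required space $\Omega$. Since the average of $W$ is $\mu$, Jensen's
inequality shows that $R_q(x,y)=\int\|z\|^q\,dW(x,y)(z)$ is in $L^p$ for
all finite $p,q\ge1$. Define $Z$ by
$\langle b,Z(x,y)\rangle=\int b\,dW(x,y)$ where $R_1$ is finite, and put
$Z=0$ elsewhere. Then $\|Z\|\le R_1$.

Let $b^s\in\CC$ be the truncation of $b\in B$ to $[-s,s]$. We have
$|b(z)-b^s(z)|\le\|b\|^2\|z\|^2/s$. So the functions
$\langle b,Z\rangle-W_{b^s}$ and $(b-b^s)\circ G_n$ have norm $O(1/s)$ in
every $L^p$, uniformly in $n$. By H\"older's inequality, truncating the
decorations of $F$ changes both sides of the claimed relation by
$O(1/s)$. Hence the relation holds along the subnet. As $t(F,G_n)$
converges, it holds along the sequence.
\end{proof}

\subsection{The limit property}

Let $\mu$ be an attainable state. After rounding weights, we may write
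$\mu=\lim\mu_n$, where $\mu_n$ is the uniform distribution on a list
$a_{n,1},\dots,a_{n,r_n}$ of points of $\KK$ (repetitions allowed) and
$r_n\to\infty$. Fix $o\in\KK$. Let $G_n^\mu$ have the nodes
$u_1,\dots,u_{r_n},v_1,\dots,v_{r_n}$. Decorate every pair $u_iv_j$ by
$a_{n,i}$, and all other pairs and loops by $o$.

\begin{lemma}\label{bip}
The sequence $(G_n^\mu)$ is convergent, its edge limit is
$(\mu+\delta_o)/2$, and $N(f)\ge\frac12\mu(f^2)^{1/2}$ for all $f\in\CC$.
\end{lemma}

\begin{proof}
Condition on the set $I$ of nodes of $F$ that are mapped to the $u_i$.
This gives
\begin{equation}\label{bipdens}
t(F,G_n^\mu)=2^{-k}\sum_{I\subseteq[k]}c_I\prod_{i\in I}
\mu_n\Bigl(\prod_{j\notin I}F_{ij}\Bigr),
\end{equation}
where $c_I$ is the product of the values $F_{ij}(o)$ over the pairs not
separated by $I$. The first two claims follow.

Let $h$ be the indicator of $\{v_1,\dots,v_{r_n}\}$, and let $T$ be the
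operator with kernel $f\circ G_n^\mu$. Then $\|h\|_2^2=\frac12$ and
$(Th)(u_i)=\frac12f(a_{n,i})$. So $\|T\|^2\ge\frac14\mu_n(f^2)$, and
\eqref{norms} gives the last claim.
\end{proof}

For metrizable spaces we need a theorem of A.~D.~Alexandrov
\cite[\S8.7]{Bog}: if $\mu_n$ are Borel probability measures on a metric
space and the sequence $\mu_n(f)$ converges for all $f\in\CC$, then the
limit is integration against a Borel probability measure. This measure is
unique. If the $\mu_n$ are concentrated on a closed set $S$, then so is
the limit, as one sees by testing with $\min(1,\dist(\cdot,S))$.
Conversely, every Borel probability measure on a separable metric space
is the weak limit of a sequence of finitely supported ones. Therefore:

\smallskip
$(**)$ {\it On a metrizable space, the attainable states are exactly the
Borel probability measures concentrated on closed separable subspaces. In
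particular, they have countable type.}

\begin{proof}[Proof of Theorem \ref{char}]
(a) The edge limit of a convergent graph sequence is attainable, so the
condition is sufficient by Theorem \ref{main}. Conversely, let $\mu$ be
attainable. If $(G_n^\mu)$ has a limit on $[0,1]$, then its dimension is
countable, and so $\mu$ has countable type by Lemma \ref{bip}. If the
limit is regular, then $(\mu+\delta_o)/2$ is Radon, and hence so is $\mu$.

(b) If $\KK$ is compact, then some attainable $\mu$ has uncountable type.
As we just saw, $(G_n^\mu)$ has no limit on $[0,1]$. It is sampling
convergent by Theorem \ref{equiv}.

Now let $\KK$ be metrizable, with a metric bounded by $1$. By (a) and
$(**)$, some attainable $\mu$ is a non-Radon Borel measure. Let $S$ be
the closure of the set consisting of $o$ and all the $a_{n,i}$. A sample
of $G_n^\mu$ taken with replacement has as its distribution a fixed
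mixture of fixed continuous images of powers of $\mu_n$. As $S$ is
separable, these powers converge weakly to the powers of $\mu$. So the
sequence is sampling convergent.

By \eqref{bipdens}, one limit of $(G_n^\mu)$ is the following graphon $U$
on $S\sqcup\{*\}$ with the measure $(\mu+\delta_*)/2$: put
$U(a,*)=U(*,a)=\delta_a$ for $a\in S$, and $U=\delta_o$ elsewhere.
Suppose that $W$ is a limit on $[0,1]$. Testing with $\dist(\cdot,S)$
shows that almost every $W(x,y)$ is concentrated on $S$. Apply Lemma
\ref{variance} to the functions $f_j=\dist(\cdot,s_j)$, where the
sequence $(s_j)$ is dense in $S$. It follows that
$W(x,y)=\delta_{\varphi(x,y)}$ almost everywhere, for some
$\varphi:[0,1]^2\to S$.

The map $\varphi$ is measurable, because $f_j\circ\varphi=W_{f_j}$ almost
everywhere, and its distribution is $(\mu+\delta_o)/2$. By Lusin's
Theorem, $\varphi$ is continuous on compact sets of measure arbitrarily
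close to $1$. Their images are compact subsets of $S$. So $\mu$ is tight
and hence Radon, a contradiction.

(c) Every net of graphons has a convergent subnet by Tychonoff's Theorem.
If all Radon measures have countable type, then this subnet has a limit
on $[0,1]$ by Theorem \ref{main}. Conversely, every $\mu\in\PP(\KK)$ is
the limit of a net of uniform distributions on finite lists, and Lemma
\ref{bip} holds for nets with the same proof. Regard the graphs $G_n^\mu$
as stepfunctions on $[0,1]$. Any cluster point of this convergent net is
a limit of it, and so $\mu$ has countable type as in (a).
\end{proof}

Theorem \ref{classes}(a) follows at once from Theorem \ref{char}(a) and
$(**)$.

\subsection{Groups and first-countable spaces}

A measure of uncountable type obstructs the limit property only if it is
attainable. The next lemma makes a measure on a compact space of weight
$\aleph_1$ attainable by adding countably many points. It is in the
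spirit of Parovi\v cenko's theorem on remainders of the integers, and of
its measure version by Frankiewicz and Gutek \cite{FG}. We write $z|S$,
$L|S$ and $\nu|S$ for projections to a set $S$ of coordinates.

\begin{lemma}\label{points}
Let $L\subseteq[0,1]^{\omega_1}$ be compact and let $\nu\in\PP(L)$. There
are points $a_{n,i}\in[0,1]^{\omega_1}$ $(1\le i\le n<\infty)$ such that
for every finite $S\subseteq\omega_1$, as $n\to\infty$,

{\rm(1)} $\max_i\dist(a_{n,i}|S,\,L|S)\to0$;

{\rm(2)} the uniform distribution on the list $(a_{n,i}|S)_{i\le n}$
tends weakly to $\nu|S$.
\end{lemma}

\begin{proof}
We define the coordinates by transfinite recursion. Suppose that those
below $\alpha<\omega_1$ are defined, and that (1) and (2) hold for finite
$S\subseteq\alpha$. Metrize $[0,1]^\alpha$ by a sum of the coordinate
distances with positive summable weights. Then (1) and (2) hold for
$S=\alpha$ too.

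Choose lists $b_{n,1},\dots,b_{n,n}$ in the compact metrizable space
$L|(\alpha+1)$ whose uniform distributions tend to $\nu|(\alpha+1)$. The
distributions of the lists $(a_{n,i}|\alpha)_i$ and $(b_{n,i}|\alpha)_i$
have the same weak limit, so their transportation distance tends to $0$.
By Birkhoff's theorem on doubly stochastic matrices, we can reorder the
lists $(b_{n,i})_i$ so that
\[
\frac1n\sum_{i=1}^n\dist(a_{n,i}|\alpha,\,b_{n,i}|\alpha)\le\eps_n^2,
\qquad\text{where }0<\eps_n\to0 .
\]
At most $\eps_nn$ of the distances exceed $\eps_n$. For these indices,
replace $b_{n,i}$ by a point of $L|(\alpha+1)$ whose projection is
nearest to $a_{n,i}|\alpha$. This does not change the weak limit of the
lists, and by (1) we now have
$\max_i\dist(a_{n,i}|\alpha,\,b_{n,i}|\alpha)\to0$.

Let the $\alpha$-th coordinate of $a_{n,i}$ be that of $b_{n,i}$. Then (1)
and (2) hold for finite $S\subseteq\alpha+1$. Since both conditions
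concern finite sets, they persist at limit ordinals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(b)]
Compact metrizable spaces have the limit property. An infinite compact
group of weight $\kappa$ contains a homeomorphic copy of $\{0,1\}^\kappa$
\cite{Sha}, so a non-metrizable one contains $L=\{0,1\}^{\omega_1}$.
Apply Lemma \ref{points} to the product measure $\nu$ on $L$, and round
each coordinate of each $a_{n,i}$ to the nearer of $0$ and $1$. By (1),
(2) and the Stone--Weierstrass Theorem, the resulting lists show that
$\nu$ is attainable. Its type is uncountable, so Theorem \ref{char}(a)
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(c)]
We use two known results.
\begin{itemize}
\item If $\{0,1\}^{\omega_1}$ is not a union of $\aleph_1$ null sets
(equivalently, $\omega_1$ is a precaliber of measure algebras
\cite[\S525]{Fre}), then every Radon measure on a first-countable compact
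space has countable type. This is due to Plebanek \cite{Ple}.
\item If it is such a union, then some first-countable Corson compact
space carries a Radon measure of uncountable type. This is due to Kunen
and van Mill \cite{KM}.
\end{itemize}
In the first case Theorem \ref{char}(a) gives the limit property.

In the second case we have a first-countable compact
$L_0\subseteq[0,1]^\Gamma$, each point of which has countable support,
and a measure $\nu_0\in\PP(L_0)$ of uncountable type. We first reduce the
number of coordinates. There are $\aleph_1$ continuous functions whose
mutual $L^2(\nu_0)$-distances are bounded away from $0$, and each depends
on countably many coordinates. Let $J_0$ be the set of all these
coordinates. For each finite $S\subseteq\Gamma$, pick a countable
$D_S\subseteq L_0$ with $D_S|S$ dense in $L_0|S$. In countably many
steps, enlarge $J_0$ to a set $J$ of size $\aleph_1$ that contains the
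supports of all points of $D_S$ for every finite $S\subseteq J$.

The closure of the union of these sets $D_S$ consists of points vanishing
outside $J$, and it projects onto $L=L_0|J$. This projection is a
continuous bijection of compact spaces. So $L$ is homeomorphic to a
subspace of $L_0$, and is first-countable. The measure $\nu=\nu_0|J$ has
uncountable type because $J\supseteq J_0$.

Identify $J$ with $\omega_1$, take the points of Lemma \ref{points}, and
put
\[
\KK'=(L\times\{0\})\cup\{(a_{n,i},1/n):1\le i\le n<\infty\}
\subseteq[0,1]^{\omega_1}\times[0,1].
\]
If $(z,0)$ is in the closure of $\KK'$, then by (1) $z|S\in L|S$ for all
finite $S$, and so $z\in L$. It follows that $\KK'$ is compact. The added
points are isolated, and $L\times\{0\}$ is a $G_\delta$ subset of $\KK'$.
So every point of $\KK'$ is a $G_\delta$ set, which for a compact space
means first countability.

Let $\KK$ be the closure of the set of added points. It is compact,
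separable and first-countable. By (2), the uniform distributions on the
lists $((a_{n,i},1/n))_{i\le n}$ tend to $\nu\times\delta_0$. So this
measure is concentrated on $\KK$, is attainable there, and has
uncountable type. By Theorem \ref{char}(a), $\KK$ lacks the limit
property.
\end{proof}

\subsection{A sequence with no limit}

The last construction adapts to graphs the idea of the counterexample of
Dubins and Freedman \cite{DF} to de Finetti's theorem.

\begin{proof}[Proof of Theorem \ref{nolimit}]
Let $M=\T\times\{-1,1\}$. Let $U$ be the $M$-graphon on $\T$ for which
$U(x,y)$ is uniform on the two points $(x+y,\pm1)$. For $k\ge2$ and
$m=\binom k2$, let $\sigma_k$ be the distribution of
$(x_i+x_j)_{i<j}\in\T^m$ for a uniform $x\in\T^k$. The distribution $P_k$
on $M^m$ of a $k$-node sample from $U$ is the product of $\sigma_k$ with
the uniform distribution on $\{-1,1\}^m$.

We construct a function $h:\T\to\{-1,1\}$. List in order type $\cont$ all
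triples $(k,Z,s)$, where $Z\subseteq\T^m$ is Borel, $\sigma_k(Z)>0$ and
$s\in\{-1,1\}^m$. When we reach $(k,Z,s)$, the function $h$ has been
defined at fewer than $\cont$ points. Let $Z'$ be the set of $x\in\T^k$
for which the sums $x_i+x_j$ $(i<j)$ are distinct and form a point of
$Z$. It has positive measure. By Fubini's Theorem there is an $x$ such
that $x+(t,\dots,t)\in Z'$ for a set of $t$ of positive measure, and hence
for $\cont$ values of $t$. A given point of $\T$ equals one of the sums
$x_i+x_j+2t$ for only finitely many $t$. So we can choose such a $t$ with
$h$ undefined at all these sums, and we set $h(x_i+x_j+2t)=s_{ij}$. At
the end, extend $h$ arbitrarily to $\T$.

Let $\KK\subseteq M$ be the graph of $h$. By construction $\KK^m$ meets
every Borel set of positive $P_k$-measure. So $Q_k(B\cap\KK^m)=P_k(B)$
defines a Borel probability measure on $\KK^m$. The case $k=2$ shows that
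$\KK$ is dense in $M$.

The random $n$-node samples from $U$ converge to $U$ almost surely
\cite{ADW}. Take such a sequence, with arbitrary loops, and move each
decoration by at most $1/n$ into $\KK$. Call the resulting graphs $G_n$.
By uniform continuity, the distribution of $\mathbb G(G_n,k)$ still tends
to $P_k$ on $M^m$. If $Y\subseteq\KK^m$ is relatively closed and
$\overline Y$ is its closure in $M^m$, then
\[
\limsup_n\Pr(\mathbb G(G_n,k)\in Y)\le P_k(\overline Y)=Q_k(Y).
\]
By the Portmanteau Theorem, $(G_n)$ is sampling convergent as a sequence
of $\KK$-decorated graphs.

Suppose that a $\KK$-graphon $W$, on any probability space, is a limit of
$(G_n)$. Viewed as an $M$-graphon, it has the same densities as $U$.
Apply Lemma \ref{variance} to the functions $\cos2\pi t$ and $\sin2\pi t$
of the first coordinate. It shows that almost every $W(x,y)$ is
concentrated on a single fibre $\{t\}\times\{-1,1\}$. The fibre contains
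just one point of $\KK$, so $W(x,y)$ is a point mass. For the second
coordinate function $g$ we get $\int W_g^2=1$, whereas $U_g=0$. This
contradicts Lemma \ref{variance}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW} R.~Abraham, J.-F.~Delmas and J.~Weibel:
Probability-graphons: Limits of large dense weighted graphs,
arXiv:2312.15935.

\bibitem{Alam} I.~Alam: Generalizing the de Finetti--Hewitt--Savage
theorem, arXiv:2008.08754.

\bibitem{Bog} V.~I.~Bogachev: {\it Measure Theory}, Springer, 2007.

\bibitem{DF} L.~E.~Dubins and D.~A.~Freedman: Exchangeable processes need
not be mixtures of independent, identically distributed random variables,
{\it Z. Wahrsch. Verw. Gebiete} {\bf48} (1979), 115--132.

\bibitem{DK} M.~D\v zamonja and K.~Kunen: Properties of the class of
measure separable compact spaces, {\it Fund. Math.} {\bf147} (1995),
261--277.

\bibitem{FG} R.~Frankiewicz and A.~Gutek: Some remarks on embeddings of
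Boolean algebras and topological spaces I, {\it Bull. Acad. Polon. Sci.
S\'er. Sci. Math.} {\bf29} (1981), 471--476.

\bibitem{Fre} D.~H.~Fremlin: {\it Measure Theory}, Volumes 3 and 5,
Torres Fremlin, 2002 and 2008.

\bibitem{FK} A.~Frieze and R.~Kannan: Quick approximation to matrices and
applications, {\it Combinatorica} {\bf19} (1999), 175--220.

\bibitem{IT} A.~Ionescu Tulcea and C.~Ionescu Tulcea: {\it Topics in the
Theory of Lifting}, Springer, 1969.

\bibitem{Jan} S.~Janson: {\it Graphons, cut norm and distance, couplings
and rearrangements}, New York J. Math. Monographs {\bf4}, 2013.

\bibitem{KK} K.~Kodaira and S.~Kakutani: A non-separable translation
invariant extension of the Lebesgue measure space, {\it Ann. of Math.}
{\bf52} (1950), 574--579.

\bibitem{KM} K.~Kunen and J.~van Mill: Measures on Corson compact spaces,
{\it Fund. Math.} {\bf147} (1995), 61--72.

\bibitem{KLS} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy:
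Multigraph limits, unbounded kernels, and Banach space decorated graphs,
{\it J. Funct. Anal.} {\bf282} (2022), 109284; arXiv:1406.7846.

\bibitem{LS2} L.~Lov\'asz and B.~Szegedy: Szemer\'edi's Lemma for the
analyst, {\it Geom. Funct. Anal.} {\bf17} (2007), 252--270.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy: Limits of compact decorated
graphs, arXiv:1010.5155.

\bibitem{Ots} M.~Otsuka: Banach-valued graph limits: Graphon
representability and Banach-space structure, arXiv:2607.26687.

\bibitem{Ple} G.~Plebanek: On Radon measures on first-countable spaces,
{\it Fund. Math.} {\bf148} (1995), 159--164.

\bibitem{PS} G.~Plebanek and D.~Sobota: Countable tightness in the spaces
of regular probability measures, arXiv:1405.2527.

\bibitem{Sha} D.~Shakhmatov: A direct proof that every infinite compact
group $G$ contains $\{0,1\}^{w(G)}$, {\it Ann. New York Acad. Sci.}
{\bf728} (1994), 276--283.

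\bibitem{Tow} H.~Towsner: An Aldous--Hoover theorem for Radon
distributions, arXiv:2306.03057.

\end{thebibliography}
\end{document}
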